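\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mytop}{\mathrm{top}}
\newcommand{\maxcut}{\mathrm{MaxCut}}
\allowdisplaybreaks

\title{The Approximability of Sequential Hiring:\\ An Efficient Scheme and Strong NP-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sequential hiring problem, a firm adaptively makes up to $T$ offers to $n$ applicants with known values and acceptance probabilities, in order to fill $k$ positions. Segev and Stein (2026) gave a polynomial-time approximation scheme running in $n^{O(1)}\cdot T^{2^{\tilde O(1/\eps^2)}}$ time. It was not known whether the exponent can be made independent of $\eps$, or even whether the problem is NP-hard. We determine which type of approximation scheme this problem admits:
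\begin{itemize}
\item \emph{An efficient scheme}: For all $k$ and $T$, a deterministic $(1-\eps)$-approximate policy can be computed in $O(n\log n)+2^{\tilde O(1/\eps)}$ time.
\item \emph{No fully polynomial scheme}: The problem is strongly NP-hard for every fixed $k\ge2$, and it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$. This proves a conjecture of Purohit, Gollapudi, and Raghavan (2019), who showed that the case $k=1$ is solvable in polynomial time.
\end{itemize}
Under the Exponential Time Hypothesis, it follows that the best possible dependence on the accuracy is $2^{(1/\eps)^{\Theta(1)}}$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A firm that has finished interviewing must still decide whom to approach, and in which order. Offers may be declined, each one takes time, and an accepted offer cannot be withdrawn. Approaching a valuable but reluctant applicant may therefore waste time, whereas approaching a safe one may waste a position. The sequential hiring problem of \citet{PGR19} is a basic model of this trade-off. The present paper asks how efficiently its optimal adaptive policy can be approximated.

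Section~\ref{subsec:model} defines the model, and Section~\ref{subsec:existing} reviews what is known about it. Our results and the ideas behind them appear in Section~\ref{subsec:contributions}, followed by related work in Section~\ref{subsec:related}.

\subsection{Model description}\label{subsec:model}

An instance $I$ consists of $k$ identical positions, $T$ stages, and $n$ applicants. Applicant $i\in[n]$ has a value $v_i\ge0$ and an acceptance probability $p_i$. Her response to an offer is a Bernoulli variable $X_i$ with mean $p_i$, and these variables are independent. We discard applicants with $p_i=0$, and write $r_i=p_iv_i$.

\paragraph{Hiring policies and system dynamics.}
In each stage, as long as some position is open, a policy makes an offer to an applicant $i$ who has not been approached before, and observes $X_i$. If $X_i=1$, the applicant fills a position and the firm collects $v_i$. The choice of $i$ may depend on all earlier responses. We also allow policies to use private randomness, to stay idle in a stage, and to stop. None of these options increases the optimal reward, since randomness can be fixed, and idle stages can be moved to the end and then used for arbitrary offers.

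\paragraph{Reward function and objective.}
Let $\cR(\cH)$ be the expected total value collected by a policy $\cH$, and let $\opt(I)=\max_{\cH}\cR(\cH)$. Given $I$ and $\eps$, an approximation scheme outputs a deterministic policy $\cH$ with $\cR(\cH)\ge(1-\eps)\opt(I)$. The policy is a procedure that computes the next offer from the history, within the time bound of the scheme. A scheme is \emph{efficient} (an EPTAS) if this bound is $f(\eps)\cdot|I|^{O(1)}$, where $|I|$ is the input length. It is \emph{fully polynomial} (an FPTAS) if the bound is $(|I|/\eps)^{O(1)}$. Our upper bounds count arithmetic operations, which are performed on numbers of length polynomial in $|I|$ and $1/\eps$.

\subsection{Existing results and open questions}\label{subsec:existing}

\paragraph{Constant-factor guarantees.}
\citet{PGR19} solved the case $k=1$ exactly by dynamic programming, and gave a $\frac12$-approximation for general $k$. They observed that already for $k=2$, optimal policies need not follow the order of values, and conjectured that the general problem is NP-hard. By rounding a linear relaxation, \citet{EM24} improved the guarantee to $1-\frac{e^{-k}k^k}{k!}$, which tends to $1$ as $k$ grows.

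\paragraph{Approximation schemes.}
\citet{SS26} obtained a $(1-\eps)$-approximation in $O(n^{O(1)}\cdot T^{2^{\tilde O(1/\eps^2)}})$ time. To our knowledge, this is the best bound stated for the problem. They first round the acceptance probabilities into logarithmically many classes, which leads to a quasi-polynomial dynamic program. They then show that for small $k$, some near-optimal policy is described by a small tree of blocks of applicants, and they enumerate such trees.

\paragraph{Open questions.}
These results leave three questions open:
\begin{enumerate}
\item \emph{Is there an efficient scheme?} The exponent of $T$ in the known bound is exponential in $1/\eps^2$.
\item \emph{Is there a fully polynomial scheme?} One could hope for such a scheme at least when $k$ is fixed.
\item \emph{Is the problem NP-hard?} We are not aware of any hardness result, for any number of positions.
\end{enumerate}

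\subsection{Main contributions and technical highlights}\label{subsec:contributions}

We answer all three questions.

\paragraph{Efficient approximation scheme.}
Our first result removes $\eps$ from the exponent of the input size, and reduces the dependence on $1/\eps$ to a single exponential.

\begin{theorem}\label{thm:eptas}
For every $\eps\in(0,\frac12]$, a deterministic policy with expected reward at least $(1-\eps)\opt(I)$ can be computed in time $O(n\log n)+2^{O(\frac1\eps\log^2\frac1\eps)}$.
\end{theorem}

\paragraph{Hardness with two positions.}
Our second result shows that the exponential term cannot be replaced by a polynomial one. Recall that the Exponential Time Hypothesis (ETH) of \citet{IP01} rules out $2^{o(s)}$-time algorithms for 3-SAT on $s$ variables.

\begin{theorem}\label{thm:hard}
For every fixed $k\ge2$, computing $\opt(I)$ is strongly NP-hard, and there is no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Moreover, there is a constant $c>0$ such that, under ETH, no approximation scheme runs in time $2^{(1/\eps)^c}\cdot|I|^{O(1)}$.
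\end{theorem}

Since $k=1$ is polynomially solvable, these theorems classify the problem for every number of positions. They do not identify the optimal power of $1/\eps$ in the exponent: our upper bound has power $1+o(1)$, whereas the constant $c$ is small.

\paragraph{Compressing the horizon.}
Rather than shrinking the decision tree, we shrink the instance. In Section~\ref{sec:compress}, we group the applicants into bundles once and for all, and regard each bundle as a single applicant. The new instance has only $(k/\eps)^{O(1)}$ stages. To show that little is lost, we lay the bundles along a few lines and simulate an optimal policy by scanning a Poisson process on these lines. In Section~\ref{sec:eptas}, we run the dynamic program of \citet{SS26} on the compressed instance, where its cost depends only on $\eps$.

\paragraph{Encoding a cut.}
An applicant has only two parameters, so a graph cannot be written directly into the input. In Section~\ref{sec:hard}, the optimal policy begins by approaching one applicant from each of $m$ nearly identical pairs, thereby choosing a sign vector. Its first hire then occurs, if at all, at a random time. The amount of time left determines which two further applicants compete for the last free stage. The better of the two contributes the absolute value of a linear form in the signs, and a sum of such absolute values can express Max-Cut.

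\subsection{Related work}\label{subsec:related}

\paragraph{Block-adaptive policies.}
Grouping low-impact actions into blocks is a standard route to approximation schemes in stochastic optimization \citep{BGK11,LY13,FLX18}. In particular, \citet{LY13} analyze blocks by Poisson approximation. Our bundles are executed in the same way as the blocks of \citet{SS26}, by stopping at the first acceptance. They differ in being computed directly from the input and shared by all branches of the policy. Treating large $k$ by a linear program and small $k$ by dynamic programming goes back at least to the work of \citet{CEGMM10} on sequential pricing.

\paragraph{Stochastic probing and optimal stopping.}
Sequential hiring is closely related to the committed ProbeTop-$k$ problem, for which \citet{FLX18} gave a PTAS when $k$ is constant. \citet{SS21} designed efficient schemes for ProbeMax and free-order prophets. NP-hardness is known for non-adaptive ProbeMax \citep{CHLLLL16} and for free-order prophets with three-point distributions \citep{ASZ20}. These hardness results concern the selection of a single item, which is the tractable case of our model.

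\section{Technical Background}\label{sec:background}

This section collects a few elementary tools for comparing instances.

\subsection{Linearity of expected rewards}

The event that $i$ receives an offer is independent of $X_i$. Hence, as in the stochastic knapsack analysis of \citet{DGV08}, every policy $\cH$ satisfies
\begin{equation}\label{eq:linear}
\cR(\cH)=\sum_i r_i\Pr[i\text{ is offered}]
\qquad\text{and}\qquad
\sum_i p_i\Pr[i\text{ is offered}]\le k .
\end{equation}
We will often specify an applicant by the pair $(p_i,r_i)$, with the understanding that $v_i=r_i/p_i$.

Several of our proofs simulate one policy in order to define another. Offers and hires of the simulated policy are called \emph{virtual}, and those of the new policy are called \emph{real}. For the analysis, all randomness is drawn in advance. The virtual run is then defined to its end, even if the real positions are filled earlier.

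\subsection{Sensitivity properties}

The next two lemmas, proved in Appendix~\ref{app:background}, bound the effect of increasing the acceptance probabilities and of shortening the horizon. The first is a variant of the rounding lemma of \citet{SS26}.

\begin{lemma}\label{lem:perturb}
Let $I$ and $I'$ have the same applicants, positions, and stages. Suppose that for some $\alpha,\beta,\eta\in[0,1]$ and all $i$, we have $p_i'\le\max\{(1+\alpha)p_i,\beta/T\}$ and $r_i'\ge\eta r_i$. Then $\opt(I')\ge\eta\cdot\frac{1-\beta}{1+\alpha}\cdot\opt(I)$.
\end{lemma}

\begin{lemma}\label{lem:horizon}
If $I'$ is obtained from $I$ by reducing the number of stages from $T$ to $T'$, then $\opt(I')\ge\frac{T'}{T}\cdot\opt(I)$.
\end{lemma}

\section{Compressing the Planning Horizon}\label{sec:compress}

In this section, we make the number of stages independent of $n$ and $T$. Here and in Section~\ref{sec:eptas}, we assume that $1/\eps$ is an integer and is at least $20$.

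\begin{theorem}\label{thm:compress}
In time $O(n\log n)+(k/\eps)^{O(1)}$, one can construct an instance $J$ with at most $n$ applicants, $k$ positions, and $O(\frac{k}{\eps^4}\log\frac k\eps)$ stages, such that:
\begin{enumerate}
\item Every deterministic policy for $J$ can be executed deterministically on $I$, with the same expected reward.
\item $\opt(J)\ge(1-12\eps)\opt(I)$.
\end{enumerate}
\end{theorem}

\paragraph{Outline.}
Section~\ref{subsec:bundles} constructs $J$ and proves item~1. Section~\ref{subsec:transform} transforms a near-optimal policy into one that makes offers to bundles. Section~\ref{subsec:compress_analysis} bounds the number of stages and the reward of the transformed policy, which yields item~2.

\subsection{Partitioning applicants into bundles}\label{subsec:bundles}

Let $M$ be the smallest integer with $(1+\eps)^{M-1}\ge k/\eps^3$, so that $M=O(\frac1\eps\log\frac k\eps)$. We set
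\[
\gamma=\frac\eps T,\qquad \theta=\frac{\eps}{2M},\qquad H=\frac{7kM}{\eps^2}.
\]
If $T\le H/\eps$, we simply take $J=I$. Otherwise $\gamma\le\theta$, and we define
\[
q=\lfloor\eps T/H\rfloor\ge1,\qquad T_J=\lfloor T/q\rfloor\le 2H/\eps .
\]

\paragraph{Applicant classes.}
Applicant $i$ is \emph{large} if $p_i>\theta$, and \emph{small} otherwise. The \emph{length} of a small applicant is $\ell_i=\max\{p_i,\gamma\}\le\theta$. For $1\le c<M$, class $\cC_c$ consists of the small applicants with $\ell_i\in[(1+\eps)^{c-1}\gamma,(1+\eps)^c\gamma)$. Class $\cC_M$ consists of all remaining small applicants, each of which has $\ell_i\ge k/(\eps^2T)$.

\paragraph{Bundles.}
We sort each class by non-increasing $r_i/\ell_i$, and cut the sorted list into consecutive \emph{bundles}. A bundle is closed as soon as it has $q$ members or total length at least $\theta$; the last bundle of a class may satisfy neither condition. Thus, every such bundle $B$ has length $\ell(B)=\sum_{i\in B}\ell_i\le2\theta\le\eps$. In addition, each large applicant forms a bundle on her own. We write $r(B)=\sum_{i\in B}r_i$.

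\paragraph{The instance $J$.}
To make an offer to a bundle means to approach its members in order, until one of them accepts or all have declined. This fills at most one position. It succeeds with probability $p_B$ and collects expected value $r_B$, where
\[
p_B=1-\prod_{i\in B}(1-p_i),\qquad r_B=\sum_{i\in B}r_i\prod_{j\in B\text{ before }i}(1-p_j).
\]
The instance $J$ has one applicant $(p_B,r_B)$ for each bundle, $k$ positions, and $T_J$ stages. The bundles are disjoint, and $T_J$ of them take at most $qT_J\le T$ original stages. This proves item~1.

\subsection{Proof of Theorem~\ref{thm:compress}: Policy transformation}\label{subsec:transform}

\paragraph{Auxiliary instances.}
Let $I'$ be obtained from $I$ by giving each small applicant the probability $p_i'=1-e^{-\ell_i}$, while keeping $r_i$. For large applicants, $p_i'=p_i$. Since $p_i'\le\max\{p_i,\eps/T\}$, Lemma~\ref{lem:perturb} gives
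\begin{equation}\label{eq:Iprime}
\opt(I')\ge(1-\eps)\opt(I).
\end{equation}
Similarly, let $J'$ be obtained from $J$ by giving each bundle of small applicants the parameters $(1-e^{-\ell(B)},r(B))$. Finally, let $J^+$ be the instance $J'$ with $\lfloor(1+5\eps)T/q\rfloor$ stages instead of $T_J$. We will repeatedly use the fact that $x\le(1+\eps)(1-e^{-x})$ for $0\le x\le\eps$.

\paragraph{Truncating an optimal policy.}
Take an optimal policy for $I'$, and stop it as soon as the sum of $p_i'$ over its offers exceeds $k/\eps$. By~\eqref{eq:linear} and Markov's inequality, this happens with probability at most $\eps$. When it does, the discarded continuation is a feasible policy for $I'$, so its conditional expected reward is at most $\opt(I')$. The truncated policy $\cH'$ therefore satisfies
\begin{equation}\label{eq:trunc}
\cR(\cH')\ge(1-\eps)\opt(I').
\end{equation}
Moreover, on every sample path of $\cH'$,
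\begin{equation}\label{eq:mass}
\sum_{i\text{ small, offered}}\ell_i+\sum_{i\text{ large, offered}}p_i\le(1+\eps)\Big(\frac k\eps+1\Big)\le\frac{3k}{\eps}.
\end{equation}

\paragraph{The scanning process.}
For each class, we lay its bundles in order along a line, with $B$ occupying an interval of length $\ell(B)$. Each line carries an independent Poisson process of rate $1$. We declare that $B$ accepts if and only if its interval contains a Poisson point, which agrees with its distribution in $J^+$. Each line also has a pointer, initially at its left end. We now run $\cH'$ virtually:
\begin{itemize}
\item \emph{When $\cH'$ makes an offer to a large applicant}, we \emph{open} her bundle and report its response.
\item \emph{When $\cH'$ makes an offer to $i\in\cC_c$}, we advance the pointer of class $c$ until it has moved a distance of $\ell_i$ or has hit a Poisson point. We report an acceptance if and only if a point was hit. A bundle is \emph{opened} at the moment when the pointer is about to enter its interval.
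\end{itemize}
A pointer never runs off its line, since each applicant is approached at most once. By the strong Markov property, given everything scanned so far, the unscanned parts of the lines carry independent Poisson processes. Hence, the reported responses have exactly the distribution prescribed by $I'$.

The real policy $\cH^+$ makes an offer to each bundle when it is opened, provided that a position is still open. It then samples the Poisson points in the interval of this bundle privately, conditioned on the observed response. In this way, $\cH^+$ carries out the scan using only information that is available to it.

\subsection{Proof of Theorem~\ref{thm:compress}: Analysis}\label{subsec:compress_analysis}

\begin{lemma}\label{lem:count}
At most $(1+5\eps)T/q$ bundles are opened. Consequently, $\cH^+$ is feasible for $J^+$.
\end{lemma}

\begin{proof}
Set aside the last opened bundle of each class. Every other opened bundle of small applicants has been fully scanned, and it has length at least $\theta$ or exactly $q$ members. The total distance scanned is at most the first sum in~\eqref{eq:mass}. Thus, the bundles set aside, the fully scanned bundles of length at least $\theta$, and the opened large applicants together number at most
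\[
M+\frac{3k}{\eps\theta}\le H\le\frac{\eps T}{q}.
\]
It remains to count fully scanned bundles with $q$ members. Suppose that $\cH'$ makes $n_c$ offers in class $c<M$. Lengths in this class differ by a factor of at most $1+\eps$, so its fully scanned bundles have at most $(1+\eps)n_c$ members in total. In class $M$, by~\eqref{eq:mass}, they have at most $\frac{3k/\eps}{k/(\eps^2T)}=3\eps T$ members. Since $\sum_cn_c\le T$, at most $(1+4\eps)T/q$ fully scanned bundles have $q$ members.
\end{proof}

\begin{lemma}\label{lem:reward}
$\cR(\cH^+)\ge(1-\eps)^2\cdot\cR(\cH')$.
\end{lemma}

\begin{proof}
For a small applicant $i$, let $d_i\in[0,\ell_i]$ be the distance scanned on her behalf, with $d_i=0$ if she receives no virtual offer. Given that she receives one, the mean of $d_i$ is $1-e^{-\ell_i}\ge(1-\eps)\ell_i$. The opened bundles of a class $\cC_c$ form a prefix in the order of $r_i/\ell_i$, and their total length is at least $\sum_{i\in\cC_c}d_i$. By the optimality of the greedy solution to a fractional knapsack problem, every sample path satisfies
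\[
\sum_{i\in\cC_c}\frac{r_i}{\ell_i}\,d_i\le\sum_{B\subseteq\cC_c\text{ opened}}r(B).
\]
Taking expectations, adding the large applicants, and using~\eqref{eq:linear}, we get
\[
\sum_Br(B)\Pr[B\text{ is opened}]\ge(1-\eps)\cR(\cH').
\]

Now condition on everything scanned up to the moment when a bundle $B$ is opened. At this moment, $\cH'$ has made fewer than $k$ hires. Each class has at most one previously opened bundle that is not fully scanned. The unscanned parts of these bundles have total length at most $2\theta M=\eps$, so with conditional probability at least $1-\eps$ they contain no point. In this event, each real hire made so far corresponds to a different virtual hire, and $B$ receives a real offer. Therefore $\Pr[B\text{ is offered}]\ge(1-\eps)\Pr[B\text{ is opened}]$, and the claim follows from~\eqref{eq:linear}.
\end{proof}

\paragraph{Putting it all together.}
By~\eqref{eq:Iprime}, \eqref{eq:trunc}, and the last two lemmas, $\opt(J^+)\ge(1-4\eps)\opt(I)$. Since $T/q\ge1/\eps$, we have $T_J\ge(1-\eps)T/q$, and Lemma~\ref{lem:horizon} yields $\opt(J')\ge(1-6\eps)\opt(J^+)$. Finally, every bundle of small applicants has $p_B\le\ell(B)\le(1+\eps)(1-e^{-\ell(B)})$ and $r_B\ge(1-\eps)r(B)$. Lemma~\ref{lem:perturb} therefore gives $\opt(J)\ge(1-2\eps)\opt(J')$. Multiplying these three bounds proves item~2 of Theorem~\ref{thm:compress}.

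\section{Approximation Scheme in Near-Linear Time}\label{sec:eptas}

We now prove Theorem~\ref{thm:eptas}. Since at most $T$ applicants can be hired, we may assume that $k\le T$. Following \citet{SS26}, we distinguish between two regimes.

\subsection{The many-positions regime: $k\ge1/\eps^2$}

In this regime, the algorithm of \citet{EM24} is already a $(1-\eps)$-approximation. The next lemma is a slightly weaker version of their result that is easy to implement in near-linear time. Its proof appears in Appendix~\ref{app:lp}.

\begin{lemma}\label{lem:lp}
For $2\le k\le T$, a deterministic policy with expected reward at least $(1-\frac2k)(1-\frac1{2\sqrt k})\opt(I)$ can be computed in $O(n\log n)$ time.
\end{lemma}

When $k\ge1/\eps^2$, this factor is at least $1-\eps$.

\subsection{The few-positions regime: $k<1/\eps^2$}

Here we use the quasi-polynomial scheme of \citet[Theorem~3.1]{SS26}. As we need its explicit dependence on $\eps$, we include a short proof in Appendix~\ref{app:dp}.

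\begin{lemma}\label{lem:dp}
A deterministic policy with expected reward at least $(1-2\eps)\opt(I)$ can be computed in time $O(n\log n)+2^{O(\frac1\eps\log^2\frac T\eps)}$.
\end{lemma}

Since $k<1/\eps^2$, the instance $J$ of Theorem~\ref{thm:compress} has $(1/\eps)^{O(1)}$ stages. We apply Lemma~\ref{lem:dp} to $J$ and execute the resulting policy on $I$. Its expected reward is at least $(1-14\eps)\opt(I)$, and the total running time is $O(n\log n)+2^{O(\frac1\eps\log^2\frac1\eps)}$. Rescaling $\eps$ completes the proof of Theorem~\ref{thm:eptas}.

\section{Hardness with Two Positions}\label{sec:hard}

In this section, we prove Theorem~\ref{thm:hard} by a reduction from unweighted Max-Cut, which is NP-hard \citep{GJS76}. The main step is the following result.

\begin{theorem}\label{thm:reduction}
Given a graph on $\nu\ge2$ vertices whose maximum cut has size $\maxcut$, one can compute in polynomial time an instance $I$ with $k=2$ and all values at most $3$, as well as rationals $C^*$ and $\Delta\ge\nu^{-O(1)}$, such that
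\[
\big|\opt(I)-C^*-\Delta\cdot\maxcut\big|\le\Delta/10 .
\]
\end{theorem}

\paragraph{Outline.}
Section~\ref{subsec:signs} rewrites Max-Cut as a problem on suffix sums of signs, and Section~\ref{subsec:instance} constructs the hiring instance. Section~\ref{subsec:structure} shows that optimal policies encode sign vectors, and Section~\ref{subsec:value} computes their reward. Section~\ref{subsec:conclusion} derives both theorems.

\subsection{An intermediate problem}\label{subsec:signs}

Let $m=2\nu$, and name the vertices $1,3,\dots,m-1$. For $\sigma\in\{-1,1\}^m$ and $0\le b\le m$, define
\[
S_b=\sum_{a>b}\sigma_a,\qquad Z_b=(2m+b)S_b .
\]
A \emph{test} is a triple $(b,b',\omega)$ with $0\le b<b'\le m$ and $\omega>0$. Letting $\lambda=1/(20m^4)$, we create two types of tests:
\begin{itemize}
\item \emph{Balance tests}: $(a-1,\,a,\,2am^3\lambda)$, for every $a\in[m]$.
\item \emph{Edge tests}: $(b,\,b',\,\frac{\lambda}{2(2m+b)})$, for every edge $\{b,b'\}$ with $b<b'$.
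\end{itemize}
We number the tests as $(b_e,b_e',\omega_e)$, for $e=1,\dots,L$, so that $\frac1{10}\ge\omega_1\ge\dots\ge\omega_L\ge\frac1{120m^5}$. The objective is to maximize
\[
G(\sigma)=\sum_{e=1}^L\omega_e\,\big|Z_{b_e}-Z_{b_e'}\big| .
\]

\begin{lemma}\label{lem:signs}
$\max_\sigma G(\sigma)=G_0+\lambda\cdot\maxcut$, where $G_0$ is computable in polynomial time.
\end{lemma}

\begin{proof}
We have $Z_{a-1}-Z_a=(2m+a-1)\sigma_a-S_a$ and $|S_a|\le m$. Hence,
\[
|Z_{a-1}-Z_a|=2m+a-1-\sigma_aS_a .
\]
Since $2\sigma_aS_a=S_{a-1}^2-S_a^2-1$ and $S_m=0$, summation by parts shows that the balance tests contribute an explicit constant minus $\lambda m^3\sum_{b=0}^{m-1}S_b^2$. As $S_b$ has the parity of $b$, the latter sum is minimized exactly when $S_b=0$ for even $b$ and $S_b=\pm1$ for odd $b$. Call such a vector $\sigma$ \emph{balanced}. Every assignment of signs to $S_1,S_3,\dots,S_{m-1}$ arises from a balanced vector.

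An unbalanced vector loses at least $\lambda m^3$ in the balance tests. There are at most $m^2/8$ edge tests, each contributing between $0$ and $\frac32\lambda m$, so every maximizer is balanced. For a balanced vector and an edge $\{b,b'\}$ with $b<b'$,
\[
|Z_b-Z_{b'}|=(b'-b)+2(2m+b)\cdot\mathbf 1[S_b\ne S_{b'}] .
\]
The edge tests thus contribute an explicit constant plus $\lambda$ times the size of the corresponding cut.
\end{proof}

\subsection{Constructing the hiring instance}\label{subsec:instance}

\paragraph{Scales.}
The construction uses a small parameter $\tau>0$, and we write $\delta=\tau^4$. The notation $O^*(z)$ stands for a quantity of absolute value at most $m^{O(1)}\cdot z$, where the exponent is an absolute constant. In particular, this exponent does not depend on $\tau$. All estimates below hold whenever $\tau$ is smaller than some fixed inverse polynomial in $m$. At the end, we set $\tau=m^{-c_0}$ for a sufficiently large integer constant $c_0$.

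\paragraph{Applicants.}
Let $N=m+2L$. There are $k=2$ positions and $T=N+m+1$ stages. The applicants are of three kinds:
\begin{itemize}
\item One \emph{anchor}, with $p=1$ and $v=1$.
\item $N$ identical \emph{clocks}, with $p=\tau$ and $v=2\tau^3$. Each of them has $r=2\delta$.
\item $2m+2L$ \emph{rare} applicants. A rare applicant $j$ is specified by two positive numbers $x_j$ and $g_j$, through
\[
p_j=\delta x_j,\qquad v_j=1+\frac{g_j}{x_j},\qquad\text{so that}\qquad r_j=\delta(x_j+g_j).
\]
\end{itemize}
For rare applicants $i$ and $j$, we define $K(i,j)=\min\{x_ig_j,\,x_jg_i\}$. Note that $K(i,j)=x_ig_j$ whenever $x_i/g_i\le x_j/g_j$. The rare applicants are divided into literals and testers.

\paragraph{Literals.}
For $a\in[m]$, let $y_a=m/(2m+a-\frac12)\in(\frac13,\frac12)$. These numbers satisfy $y_a-y_{a+1}\ge\frac1{9m}$. Define $\phi_1=0$ and
\begin{equation}\label{eq:phi}
\phi_{a+1}-\phi_a=\big(N-a-\tfrac12\big)(y_{a+1}-y_a).
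\end{equation}
The \emph{nominal} parameters of pair $a$ are $\bar x_a=1-y_a$ and $\bar g_a=y_a+\tau\phi_a$. This pair consists of two literals $(a,s)$, for $s\in\{-1,1\}$, with
\[
x_{a,s}=\bar x_a+s\tau^2,\qquad g_{a,s}=\bar g_a-s\tau^2(1-\kappa_a).
\]
The numbers $\kappa_a\in[-1,1]$ will be chosen in Section~\ref{subsec:value}. Until then, all of our claims hold for any choice.

\paragraph{Testers.}
Each test $e$ has two testers $u=(e,b)$, one for each $b\in\{b_e,b_e'\}$. Their nominal parameters are
\[
\bar g_u=\omega_e+(L-e)\tau,\qquad\bar x_u=(1+b/m)\,\bar g_u .
\]
Let $\bar K$ be defined like $K$, but with nominal parameters. The actual parameters of $u$ are $x_u=\bar x_u$ and
\begin{equation}\label{eq:tester}
g_u=\bar g_u+\delta\Big(\sum_{a=1}^m\bar K(a,u)+\sum_{u'\text{ tester of a test }e'<e}\bar K(u',u)\Big).
\end{equation}

\paragraph{Basic properties.}
The next three facts follow directly from these definitions.
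\begin{enumerate}
\item[(P1)] A literal of pair $a$ has $x+g=1+\tau\phi_a+O^*(\tau^2)$ and $g=y_a+O^*(\tau)$, with $g<\frac12$. A tester has $x+g<0.4$.
\item[(P2)] Sorting the rare applicants by decreasing $g$ lists the pairs $1,\dots,m$, followed by the tests $1,\dots,L$. Applicants from different pairs or tests differ in $g$ by at least $\tau/2$, and all of them have $g\ge\tau/2$.
\item[(P3)] The ratio $x/g$ equals $1+(a-\frac12)/m+O^*(\tau)$ for a literal of pair $a$, and $1+b/m+O^*(\tau)$ for a tester $(e,b)$. The same holds for the nominal parameters. In particular, all rare applicants have values in $(1,3)$.
\end{enumerate}

\subsection{Analysis: Structure of optimal policies}\label{subsec:structure}

For a set $A$ of rare applicants and an integer $d\ge0$, let
\[
U(A,d)=\max_{B\subseteq A,\ |B|\le d}\E\Big[\max_{j\in B}\,(v_j-1)X_j\Big],
\]
where the maximum over an empty set is $0$. We write $x(B)=\sum_{j\in B}x_j$ and $g(B)=\sum_{j\in B}g_j$. Sorting $B$ by decreasing value and expanding the expectation gives
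\begin{equation}\label{eq:Phi}
\E\Big[\max_{j\in B}\,(v_j-1)X_j\Big]=\delta\,\Phi(B)+O^*(\delta^3),
\qquad\text{where}\quad
\Phi(B)=g(B)-\delta\sum_{\{i,j\}\subseteq B}K(i,j).
\end{equation}

\paragraph{Spines.}
A \emph{spine} is a sequence $\pi=(\pi_1,\dots,\pi_{T-1})$ of distinct applicants other than the anchor. It represents the offers made as long as everybody declines. Let $Q_t=\prod_{t'\le t}(1-p_{\pi_{t'}})$, and let $A_t$ be the set of rare applicants outside $\{\pi_1,\dots,\pi_t\}$. We define
\begin{equation}\label{eq:W}
W(\pi)=\frac1\delta\sum_{t=1}^{T-1}Q_{t-1}\big(r_{\pi_t}+p_{\pi_t}U(A_t,T-1-t)\big).
\end{equation}

\begin{lemma}\label{lem:spine}
$\opt(I)=1+\delta\cdot\max_\pi W(\pi)$.
\end{lemma}

\begin{proof}
Consider an optimal deterministic policy that never idles or stops early. Once a single position remains, the policy is simply a list of applicants.

We first arrange that the anchor is approached in stage $T$ if all earlier offers are declined. Suppose that the policy does not approach the anchor along its all-rejections path. Then we can replace its last offer on this path by the anchor, who has the largest $r_i$. Suppose instead that it approaches the anchor earlier on this path, and continues with a one-position list. Then we can run this list first, and hire the anchor immediately after an acceptance, or in stage $T$ if there is none. This leaves the reward unchanged. The first $T-1$ offers on the all-rejections path now form a spine $\pi$.

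Next, suppose that $\pi_t$ is the first to accept. As above, we may assume that the remaining list contains the anchor. If $B$ is the set of rare applicants that precede the anchor in this list, then $|B|\le T-1-t$. Since clocks have value below $1$, the list collects at most $1+\max_{j\in B}(v_j-1)X_j$. This bound is attained by listing $B$ in order of decreasing value, followed by the anchor. The best continuation is therefore worth $1+U(A_t,T-1-t)$. Summing over the stage of the first acceptance gives the claim.
\end{proof}

A spine is \emph{regular} if it begins with $m$ literals, one from each pair and in any order, and continues with the $N$ clocks.

\begin{lemma}\label{lem:regular}
Every spine that maximizes $W$ is regular.
\end{lemma}

\begin{proof}
By~\eqref{eq:W}, we have $W(\pi)=\sum_tr_{\pi_t}/\delta+O^*(\tau)$. Each clock contributes $2$ to this sum. By (P1), each literal contributes $1+O^*(\tau)$ and each tester less than $0.4$. Hence, an optimal spine consists of all $N$ clocks and some set $P$ of $m$ literals. We restrict attention to such spines, and let $R$ be the set of rare applicants outside $P$.

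For $0\le d<N$, consider the clock that is followed by exactly $d$ clocks. Let $P_d$ be the set of literals that follow it, and let $n_d=|P_d|$. Write $\mytop_d(A)$ for the sum of the $d$ largest numbers $g_j$ with $j\in A$. By~\eqref{eq:Phi}, $U(A,d)=\delta\cdot\mytop_d(A)+O^*(\delta^2)$. In addition, $Q_{t-1}=1-\tau c_t+O^*(\tau^2)$, where $c_t$ is the number of clocks before stage $t$. The sum of $c_t$ over the stages occupied by literals is $\sum_dn_d$. Consequently,
\[
W(\pi)=C_0+\tau\Big(\sum_{(a,s)\in P}\phi_a+\sum_{d=0}^{N-1}\big(\mytop_{d+n_d}(R\cup P_d)-n_d\big)\Big)+O^*(\tau^2),
\]
where $C_0$ does not depend on $\pi$.

All rare applicants have $g<\frac12$, and therefore $\mytop_{d+n_d}(R\cup P_d)\le\mytop_d(R)+n_d/2$. Let $a_1\le\dots\le a_m$ be the pair indices of the literals in $R$. By (P1) and (P2), $\sum_d\mytop_d(R)$ equals $\sum_{i=1}^m(N-i)y_{a_i}+O^*(\tau)$, plus a contribution of the testers that does not depend on $\pi$. Setting $\psi_i(a)=(N-i)y_a-\phi_a$, we obtain
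\[
W(\pi)\le C_1+\tau\Big(\sum_{i=1}^m\psi_i(a_i)-\frac12\sum_{d=0}^{N-1}n_d\Big)+O^*(\tau^2),
\]
with equality when all $n_d$ vanish. Here again, $C_1$ does not depend on $\pi$.

By~\eqref{eq:phi}, $\psi_i(a+1)-\psi_i(a)=(i-a-\frac12)(y_a-y_{a+1})$. Thus, $\psi_i$ is uniquely maximized at $a=i$, with a margin of at least $\frac1{18m}$. A spine is regular precisely when $a_i=i$ for all $i$ and $n_d=0$ for all $d$. Every other spine is therefore worse than a regular one by at least $\frac{\tau}{18m}-O^*(\tau^2)>0$.
\end{proof}

\subsection{Analysis: Expected reward of regular spines}\label{subsec:value}

The \emph{sign vector} $\sigma$ of a regular spine is defined by letting $(a,\sigma_a)$ be the literal of pair $a$ that does not appear in the spine. Every vector in $\{-1,1\}^m$ arises in this way.

\begin{lemma}\label{lem:value}
One can compute in polynomial time numbers $\kappa_1,\dots,\kappa_m\in[-1,1]$ and $C$ such that every regular spine $\pi$ with sign vector $\sigma$ satisfies
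\[
W(\pi)=C+\frac{\tau^7}{2m}\,G(\sigma)+O^*(\tau^8).
\]
\end{lemma}

The remainder of this subsection proves the lemma. As before, $P$ is the set of literals in $\pi$, and $R$ is the set of the other $N$ rare applicants.

\paragraph{Step 1: Expanding the reward.}
For $t\le m$, the set $A_t$ consists of $R$ and the $m-t$ later literals of the spine. Thus $|A_t|=T-1-t$, and $U(A_t,T-1-t)=\delta g(A_t)+O^*(\delta^2)$. Also, $Q_{t-1}=1-\delta\sum_{t'<t}x_{\pi_{t'}}+O^*(\delta^2)$. The first $m$ terms of~\eqref{eq:W} therefore contribute
\[
x(P)+g(P)-\delta\sum_{t'<t\le m}x_{\pi_{t'}}(x_{\pi_t}+g_{\pi_t})+\delta\sum_{t'\le m}x_{\pi_{t'}}\Big(g(R)+\sum_{t'<t\le m}g_{\pi_t}\Big)+O^*(\delta^2).
\]
The products $x_{\pi_{t'}}g_{\pi_t}$ cancel. Let $\Phi_d=\max\{\Phi(B):B\subseteq R,\ |B|\le d\}$. Adding the clocks and using~\eqref{eq:Phi}, we get
\begin{align}
W(\pi)={}&x(P)+g(P)-\delta\sum_{\{i,j\}\subseteq P}x_ix_j+\delta\,x(P)g(R)\nonumber\\
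&+\big(1-\delta x(P)\big)\sum_{d=0}^{N-1}(1-\tau)^{N-1-d}\,(2+\tau\Phi_d)+O^*(\tau^8).\label{eq:expand}
\end{align}
In particular, the order of the literals only affects the error term.

\paragraph{Step 2: Evaluating the tests.}
Recall that $\Phi(B)=g(B)+O^*(\tau^4)$. By (P2), unless $d=m+2e-1$ for some test $e$, the maximum defining $\Phi_d$ is attained by the $d$ members of $R$ with the largest $g$. When $d=m+2e-1$, let $B_e$ consist of the $m$ literals in $R$ and the testers of tests $1,\dots,e-1$. The maximum is then attained by adding to $B_e$ one of the two testers of test $e$. We write
\[
D_e=\Phi\big(B_e\cup\{(e,b_e)\}\big)-\Phi\big(B_e\cup\{(e,b_e')\}\big).
\]
For this value of $d$, the quantity $\Phi_d$ is the average of the two options plus $|D_e|/2$.

Let $u=(e,b)$ be one of these testers. For any other tester $u'$, we have $K(u',u)=\bar K(u',u)+O^*(\delta)$. Hence, by~\eqref{eq:tester},
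\[
\Phi(B_e\cup\{u\})-\Phi(B_e)=\bar g_u-\delta\sum_{a=1}^m\Big(K\big((a,\sigma_a),u\big)-\bar K(a,u)\Big)+O^*(\tau^8).
\]
By (P3), $K((a,\sigma_a),u)$ equals $x_{a,\sigma_a}g_u$ if $a\le b$, and $x_ug_{a,\sigma_a}$ if $a>b$. The same case distinction applies to $\bar K(a,u)$. It follows that
\begin{equation}\label{eq:marginal}
\Phi(B_e\cup\{u\})-\Phi(B_e)=\bar g_u-\tau^6\,\bar g_u\Big(\sum_{a\le b}\sigma_a-\Big(1+\frac bm\Big)\sum_{a>b}(1-\kappa_a)\sigma_a\Big)+O^*(\tau^8).
\end{equation}
Both testers of test $e$ have the same $\bar g_u$, and so $D_e=O^*(\tau^6)$.

\paragraph{Step 3: Cancelling the linear terms.}
We substitute these expressions for $\Phi_d$ into~\eqref{eq:expand}. The literal $(a,\sigma_a)$ belongs to the sets defining $\Phi_d$ exactly when $d\ge a$. Accordingly, let
\[
\beta_a=\sum_{d=a}^{N-1}\tau(1-\tau)^{N-1-d}=O^*(\tau).
\]
Since $D_e=O^*(\tau^6)$, the coefficient of $|D_e|$ may be replaced by $\tau/2$, at the cost of an $O^*(\tau^8)$ error. We obtain
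\begin{equation}\label{eq:split}
W(\pi)=C_2+\sum_{a=1}^m\big(x_{a,-\sigma_a}+g_{a,-\sigma_a}+\beta_a\,g_{a,\sigma_a}\big)+\delta\,\Pi+\frac\tau2\sum_{e=1}^L|D_e|+O^*(\tau^8).
\end{equation}
Here, $\Pi$ collects the remaining terms of first order in $\delta$. It is a polynomial of degree at most $2$ in the $4m$ quantities $x_{a,\sigma_a}$, $g_{a,\sigma_a}$, $x_{a,-\sigma_a}$, and $g_{a,-\sigma_a}$. To see this, note that $R$ contains only one literal from each pair. By (P3), every minimum $K(i,j)$ that involves a literal is therefore attained by the same product for all $\sigma$ and $\kappa$. The constant $C_2$ and the coefficients of $\Pi$ are $O^*(1)$, do not depend on $\sigma$ or $\kappa$, and can be read off~\eqref{eq:expand} in polynomial time.

The four quantities of pair $a$ differ from their nominal values by fixed multiples of $\tau^2\sigma_a$ or $\tau^2\sigma_a(1-\kappa_a)$. Expanding $\Pi$ around the nominal values gives
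\[
\Pi=\Pi_0+\tau^2\sum_{a=1}^m\sigma_a(\eta_a+\eta_a'\kappa_a)+O^*(\tau^4),
\]
where $\Pi_0$, $\eta_a$, and $\eta_a'$ are computable, of size $O^*(1)$, and independent of $\sigma$ and $\kappa$. Thus, \eqref{eq:split} becomes
\[
W(\pi)=C+\tau^2\sum_{a=1}^m\sigma_a\Big(-\kappa_a-\beta_a(1-\kappa_a)+\delta(\eta_a+\eta_a'\kappa_a)\Big)+\frac\tau2\sum_{e=1}^L|D_e|+O^*(\tau^8),
\]
for a computable constant $C$. We now choose
\[
\kappa_a=\frac{\delta\eta_a-\beta_a}{1-\beta_a-\delta\eta_a'}=O^*(\tau).
\]
These numbers lie in $[-1,1]$, and they make every term of the first sum vanish.

\paragraph{Conclusion.}
With $\kappa_a=O^*(\tau)$, the expression in large parentheses in~\eqref{eq:marginal} equals
\[
(S_0-S_b)-(1+b/m)S_b+O^*(\tau)=S_0-Z_b/m+O^*(\tau).
\]
Since $\bar g_u=\omega_e+O^*(\tau)$, we get $D_e=\frac{\tau^6}{m}\,\omega_e(Z_{b_e}-Z_{b_e'})+O^*(\tau^7)$. Therefore, $\frac\tau2\sum_e|D_e|=\frac{\tau^7}{2m}G(\sigma)+O^*(\tau^8)$, which proves Lemma~\ref{lem:value}.

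\subsection{Proof of Theorems~\ref{thm:reduction} and~\ref{thm:hard}}\label{subsec:conclusion}

\paragraph{The reduction.}
By Lemmas~\ref{lem:signs}--\ref{lem:value},
\[
\opt(I)=1+\tau^4C+\frac{\tau^{11}}{2m}\big(G_0+\lambda\cdot\maxcut\big)+O^*(\tau^{12}).
\]
Let $\Delta=\lambda\tau^{11}/(2m)$. With $\tau=m^{-c_0}$ and $c_0$ sufficiently large, the error term is at most $\Delta/10$. This proves Theorem~\ref{thm:reduction}.

\paragraph{More positions.}
The next lemma, proved in Appendix~\ref{app:pad}, allows us to increase $k$.

\begin{lemma}\label{lem:pad}
Suppose that all values are at most $3$. Adding one position, one stage, and one applicant with $p=1$ and $v=3$ increases the optimal reward by exactly $3$.
\end{lemma}

Hence, Theorem~\ref{thm:reduction} holds for every fixed $k\ge2$, after adding $3(k-2)$ to $C^*$.

\paragraph{Strong NP-hardness.}
Let $\zeta=1/\lceil40kn/\Delta\rceil$, and round all probabilities and values up to multiples of $\zeta$. The original and rounded responses can be coupled so that they all agree with probability at least $1-n\zeta$. The expected reward of any policy thus changes by at most $3kn\zeta+k\zeta\le\Delta/10$. The rounded instance has polynomially bounded numerators and denominators, and its optimum still determines $\maxcut$.

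\paragraph{Lower bounds for approximation schemes.}
Run a scheme with $\eps=\Delta/(30k)$. Since $\opt(I)\le3k$, the resulting policy is within $\Delta/10$ of optimal. A deterministic policy has only $O(T^k)$ possible histories, so we can compute its expected reward exactly with polynomially many calls to it. This determines $\maxcut$. As $1/\eps=\nu^{O(1)}$, an FPTAS would imply $\mathrm P=\mathrm{NP}$.

Finally, compose our reduction with a polynomial reduction from 3-SAT to Max-Cut. A formula on $s$ variables has $O(s^3)$ distinct clauses, and hence leads to $1/\eps=O(s^{c_1})$ for some constant $c_1$. For $c<1/c_1$, a scheme running in time $2^{(1/\eps)^c}\cdot|I|^{O(1)}$ would decide satisfiability in $2^{o(s)}$ time, contradicting ETH. This completes the proof of Theorem~\ref{thm:hard}.

\appendix

\section{Additional Proofs from Section~\ref{sec:background}}\label{app:background}

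\subsection{Proof of Lemma~\ref{lem:perturb}}

Let $X_i'$ be the response of $i$ in $I'$, and let $C_i$ be an independent Bernoulli variable with mean $1/(1+\alpha)$. Then $Y_i=C_iX_i'$ has mean $u_i=p_i'/(1+\alpha)$. From $Y_i$ and private randomness, we generate a Bernoulli variable $X_i$ with mean $p_i$, such that $X_i\ge Y_i$ if $p_i\ge u_i$, and $X_i\le Y_i$ otherwise. In the latter case, the hypothesis gives $u_i\le\beta/T$, and
\[
\Pr[Y_i>X_i\mid X_i=0]=\frac{u_i-p_i}{1-p_i}\le u_i\le\frac\beta T .
\]
Thus, in either case and for either value of $X_i$, the conditional probability that $Y_i>X_i$ is at most $\beta/T$.

We simulate an optimal deterministic policy for $I$. When it approaches $i$, we make a real offer to $i$ if $C_i=1$ and a position is open, and we report $X_i$. Condition on a virtual history that leads to an offer to $i$. With probability at least $1-\beta$, all previously approached applicants $j$ have $Y_j\le X_j$, and then a real position is still open. Since $C_i$ is independent of this event, $i$ receives a real offer with conditional probability at least $\frac{1-\beta}{1+\alpha}$. The claim follows from~\eqref{eq:linear}.

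\subsection{Proof of Lemma~\ref{lem:horizon}}

Choose a uniformly random set of $T'$ stages out of $T$, and simulate an optimal policy for $I$. In the chosen stages, we make the offer for real and report its response. In the other stages, we sample the response privately. The real hires are a subset of the virtual ones, so the new policy is feasible for $I'$. The virtual run is independent of the chosen set, and hence each virtual offer is real with probability $T'/T$. The claim follows from~\eqref{eq:linear}.

\section{Additional Proofs from Section~\ref{sec:eptas}}

\subsection{Proof of Lemma~\ref{lem:lp}}\label{app:lp}

By~\eqref{eq:linear}, $\opt(I)$ is at most the optimum of the relaxation used by \citet{EM24},
\[
\mathrm{LP}=\max\Big\{\sum_ir_iy_i\ :\ \sum_ip_iy_i\le k,\ \ \sum_iy_i\le T,\ \ y\in[0,1]^n\Big\}.
\]
A linear program over $[0,1]^n$ with a fixed number of additional constraints can be solved in $O(n)$ time \citep{Zemel84}. In $O(n)$ further time, we can ensure that at most two coordinates of the optimal solution $y$ are fractional. To do so, we repeatedly take three fractional coordinates, and move them in a direction that preserves both constraint sums and does not decrease the objective, until one becomes integral.

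Let $\lambda,\mu\ge0$ be optimal dual multipliers of the two constraints. Then $\mathrm{LP}\ge\lambda k+\mu T\ge k(\lambda+\mu)$. By complementary slackness, every fractional coordinate $i$ has $r_i=\lambda p_i+\mu\le\mathrm{LP}/k$. The set $B=\{i:y_i=1\}$ therefore satisfies
\[
|B|\le T,\qquad\sum_{i\in B}p_i\le k,\qquad\sum_{i\in B}r_i\ge\Big(1-\frac2k\Big)\mathrm{LP}.
\]

Our policy approaches the members of $B$ in order of decreasing value. Its expected reward is $\int_0^\infty\E[\min\{k,Y_v\}]\,dv$, where $Y_v=\sum_{i\in B:v_i>v}X_i$. Fix $v$, and let $y=\E[Y_v]\le k$ and $z=(1-1/\sqrt k)y\le k-\sqrt k$. By the AM--GM inequality, $(Y_v-k)^+\le\frac{(Y_v-z)^2}{4(k-z)}$. Since the variance of $Y_v$ is at most $y$,
\[
\E[(Y_v-k)^+]\le\frac{y+y^2/k}{4\sqrt k}\le\frac{y}{2\sqrt k}.
\]
Hence $\E[\min\{k,Y_v\}]\ge(1-\frac1{2\sqrt k})\E[Y_v]$. Integrating over $v$ shows that the expected reward is at least $(1-\frac1{2\sqrt k})\sum_{i\in B}r_i$.

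\subsection{Proof of Lemma~\ref{lem:dp}}\label{app:dp}

We may assume that $k\le T$. Let $\hat p_i$ be the smallest number of the form $\min\{1,(1+\eps)^j\eps/T\}$, with $j\ge0$ an integer, that is at least $p_i$. Let $\hat I$ be the instance with parameters $(\hat p_i,r_i)$. By Lemma~\ref{lem:perturb}, $\opt(\hat I)\ge(1-2\eps)\opt(I)$.

We group the applicants into $\hat M=O(\frac1\eps\log\frac T\eps)$ classes according to $\hat p_i$, and sort each class by non-increasing $r_i$. Call a policy for $I$ \emph{ordered} if it always approaches the first remaining applicant of some class. The state of such a policy consists of the number of open positions and the number of offers made in each class. There are at most $(k+1)(T+1)^{\hat M}$ states, with at most $\hat M$ choices in each. Backward induction with the original probabilities thus finds an optimal ordered policy, which is deterministic, within the stated time.

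It remains to exhibit a possibly randomized ordered policy with expected reward at least $\opt(\hat I)$. We simulate an optimal policy for $\hat I$. When it makes its $j$-th offer within some class, we make a real offer to the $j$-th applicant $i$ of that class. We then report a response $\hat X_i\ge X_i$ with mean $\hat p_i$, generated from $X_i$ and private randomness. All members of a class have the same $\hat p_i$, so the virtual run has the correct distribution. The number of real hires never exceeds the number of virtual hires, so the real policy is feasible. On every sample path, the real offers in each class form a prefix of the same size as the set of virtual offers in that class. Their sum of $r_i$ is therefore at least as large, and the claim follows from~\eqref{eq:linear}.

\section{Additional Proofs from Section~\ref{sec:hard}}

\subsection{Proof of Lemma~\ref{lem:pad}}\label{app:pad}

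Let $I^+$ be the extended instance, and let $i^*$ be the new applicant. Hiring $i^*$ first shows that $\opt(I^+)\ge\opt(I)+3$.

For the converse, we imitate on $I$ an optimal policy for $I^+$ that never idles. When it approaches $i^*$, we skip the offer and report an acceptance. If it has not yet approached $i^*$ and only one position or one stage is left to it, we stop. The resulting policy is feasible for $I$. On every sample path, it forgoes at most one hire, whose value is at most $3$. Hence, $\opt(I)\ge\opt(I^+)-3$.

\end{document}
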